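\documentclass{amsart}
\usepackage{fullpage,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\def\BZ{\mathbb Z}
\def\O{\mathcal O}
\def\Lie{\mathfrak L}
\def\fa{\mathfrak a}
\def\fm{\mathfrak m}
\def\La{\Lambda}
\def\D{\Delta}
\def\la{\langle}
\def\ra{\rangle}
\def\pt{\partial}
\def\sminus{\smallsetminus}
\def\Dt{D^{\mathrm{tree}}}
\def\diag{\operatorname{diag}}

\begin{document}

\title{A finite type view of boundary links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a link is $C_n$-equivalent to a boundary link for every $n$ if and only if its Milnor invariants vanish, and we give the exact criterion for each $n$. The multivariable Alexander polynomial of the approximating boundary links, and even their abelianized surgery matrix, can be prescribed in advance. The only constraint comes from the Alexander polynomials of the components. As an application, the noncommutative Alexander polynomial of a boundary link is not of finite type, already in degree two.
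\end{abstract}

\maketitle

\section{Introduction}

A boundary link is a link whose components bound disjoint Seifert surfaces. The first obstructions to finding such surfaces are Milnor's invariants \cite{Mi}, and a recurring question in link theory is how much these invariants miss. Up to concordance they miss a great deal. Cochran and Orr found links with vanishing Milnor invariants that are not concordant to boundary links \cite{CO}, and recent examples are not even concordant to homology boundary links \cite{P}.

The same question arises in quantum topology. Garoufalidis and Kricker described boundary links by surgery on null homotopic curves in the complement of an unlink \cite{GK1}. From this they obtained a matrix-valued invariant, a noncommutative Alexander polynomial, and later a rational form of the Kontsevich integral \cite{GK2}. How much of this structure is visible to the finite type invariants of the link?

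We will measure this with Habiro's {\em $C_n$-equivalence}, the relation generated by isotopy and surgery on simple tree claspers with $n+1$ leaves \cite{Ha}. Two $C_n$-equivalent links have the same finite type invariants of degree less than $n$, with values in any abelian group. Throughout, $n\geq 1$, and $L$ is an ordered oriented link of $r$ components in $S^3$.

\begin{theorem}
\label{thm.dense}
All Milnor invariants of $L$ vanish if and only if, for every $n$, $L$ is $C_n$-equivalent to a boundary link.
\end{theorem}

Thus a finite type invariant that vanishes on boundary links also vanishes on slice links, on sublinks of homology boundary links, and on the examples of \cite{CO,P}.

To state the criterion for a single $n$, let $\Lie=\bigoplus_m\Lie_m$ be the free Lie ring on $t_1,\dots,t_r$, and let $D_m$ be the kernel of the bracket $\Lie_1\otimes\Lie_m\to\Lie_{m+1}$. If the Milnor invariants of $L$ of length at most $m$ vanish, its longitudes define elements $\ell_i\in\Lie_m$, and its invariants of length $m+1$ are recorded by
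$$
\mu_m(L)=\sum_i t_i\otimes\ell_i\in D_m .
$$
A vertex-oriented unitrivalent tree $T$, with $m+1$ leaves labeled by generators, defines $\eta(T)=\sum_v t_v\otimes T_v\in D_m$. Here $t_v$ is the label of the leaf $v$, and $T_v$ is the bracket obtained by rooting $T$ at $v$. Let $\Dt_m$ be the subgroup generated by these elements. Levine showed that $\Dt_m=D_m$ for even $m$, and that $D_{2j-1}/\Dt_{2j-1}\cong\Lie_j\otimes\BZ/2$, \cite{Le}.

\begin{theorem}
\label{thm.sharp}
$L$ is $C_n$-equivalent to a boundary link if and only if its Milnor invariants of length at most $n$ vanish and $\mu_n(L)\in\Dt_n$.
\end{theorem}

For even $n$ the second condition is empty. For odd $n$ it is a parity condition, the vanishing of the higher order Sato--Levine invariants of \cite{CST1}. The cases $n=2,3$ follow from the classification results of \cite{MN,TY}.

Next we ask which boundary links can serve as approximations. Let $\O$ be the unlink, $X_0$ its exterior, and $F=\pi_1(X_0)$ the free group on meridians $t_1,\dots,t_r$. Surgery on a framed link $C\subset X_0$ turns $\O$ into a link $L(C)$. In this paper the surgered manifold will always be $S^3$. We call $C$ a {\em surgery presentation} of $L(C)$ if its components are null homotopic in $X_0$. A link has a surgery presentation if and only if it is a boundary link \cite[Section 2.1]{GK1}.

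A surgery presentation has an equivariant linking matrix $W(C)$, which is Hermitian over $\La=\BZ[F]$. Let $A(C)$ be its image over $R=\BZ[t_1^{\pm1},\dots,t_r^{\pm1}]$, a ring with involution $\bar t_i=t_i^{-1}$.

\begin{definition}
A Hermitian matrix $A$ over $R$ is {\em admissible} if $\det A(1,\dots,1)=\pm1$. We then put $\D_A=\det A/\det A(1,\dots,1)$. Two such matrices are {\em stably congruent} if they become congruent over $R$ after block sum with diagonal matrices with entries $\pm1$.
\end{definition}

Since $W(C)$ presents the first homology of the free cover \cite[Theorem 3]{GK1}, the Alexander module of $L=L(C)$ is $R^r\oplus\operatorname{coker}A(C)$. Hence $\D_L=\D_{A(C)}$ is the first nonvanishing multivariable Alexander polynomial of $L$. Setting all variables except $t_i$ equal to $1$ gives the Alexander polynomial of the component $L_i$.

\begin{theorem}
\label{thm.alex}
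Let $L$ have vanishing Milnor invariants, and let $A$ be an admissible matrix. The following are equivalent.
\begin{itemize}
\item[{\rm (a)}] For every $n$, $L$ is $C_n$-equivalent to a boundary link with a surgery presentation $C$ such that $A(C)$ is stably congruent to $A$.
\item[{\rm (b)}] $\D_A(1,\dots,t_i,\dots,1)=\D_{L_i}(t_i)$ for $i=1,\dots,r$.
\end{itemize}
\end{theorem}

Note that $A$ does not depend on $n$. The coefficients of the Conway polynomial of a knot are of finite type, and this forces (b). The theorem says that the rest of the Alexander module of a boundary link is unconstrained at every finite order.

Take, for instance, $L=\O$ with $r\geq2$, and the $1\times1$ matrix
$$
A=1+a\,(t_1-t_1^{-1})(t_2-t_2^{-1}),\qquad a\in\BZ .
$$
The noncommutative Alexander polynomial $\chi$ of \cite{GK1} is a series of cyclic words in the variables $h_i=t_i-1$, and it abelianizes to $\pm\log\D_L$. We obtain:

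\begin{corollary}
Let $r\geq2$. For all $n$ and $a$ there is a boundary link, $C_n$-equivalent to the unlink, for which the coefficient of $h_1h_2$ in $\chi$ is $4a$. In particular, this coefficient is not the restriction of a finite type invariant of links.
\end{corollary}

Let us say what is borrowed. Habegger and Masbaum identified Milnor's invariants with the tree part of the Kontsevich integral \cite{HM}. This is the closest precedent for Theorem \ref{thm.dense}, but it does not produce boundary links. Our first step, Proposition \ref{prop.deep}, is a version for link exteriors of a theorem of Cochran, Gerges and Orr \cite{CGO}, and rests on work of Igusa and Orr \cite{IO}. Tying braid commutators into a link is Stanford's technique \cite{St}. The parity condition is handled by results of Conant, Schneiderman and Teichner. The idea behind Theorem \ref{thm.alex} is that a change of meridians of a closed link is invertible in each nilpotent quotient of $F$, as in \cite{HL}, although it need not be invertible in $F$. We will make the Jacobian of such a change appear in the Alexander polynomial.

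Our results concern each finite order separately. We do not settle the harder questions of whether the whole Kontsevich integral recognizes boundary links, or determines the rational invariant of \cite{GK2}.

\section{Proofs}

\subsection{Beginning the proof of Theorem \ref{thm.dense}}

For a group $G$, write $G_1=G$ and $G_{k+1}=[G,G_k]$, where $[a,b]=aba^{-1}b^{-1}$. We will use the following result of \cite{IO}: the natural map $H_3(F/F_{2k})\to H_3(F/F_k)$ is zero.

\begin{proposition}
\label{prop.deep}
Let $k\geq2$. If the Milnor invariants of $L$ of length at most $2k$ vanish, then $L=L(C)$ for a framed link $C\subset X_0$ whose components represent elements of $F_k$.
\end{proposition}

\begin{proof}
Let $X$ be the exterior of $L$. By \cite{Mi} there is an epimorphism $\pi_1(X)\to F/F_{2k}$ that sends chosen meridians to the $t_i$ and kills the longitudes. Identify $\pt X$ with $\pt X_0$ by meridians and longitudes. The maps of $X$ and $X_0$ to $K(F/F_{2k},1)$ are homotopic on each boundary torus, so they combine to a map of the closed manifold $X_0\cup-X$.

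The class of this manifold in the oriented bordism group $\Omega_3(F/F_k)=H_3(F/F_k)$ is zero. Hence there is a connected cobordism $V$ from $X_0$ to $X$, rel boundary, that maps to $K(F/F_k,1)$. Build $V$ on $X_0\times[0,1]$ with handles of index $1$, $2$ and $3$.

Since $\pi_1(X_0)\to F/F_k$ is onto, the core of a 1-handle can be closed up by a path in $X_0$ to a circle that is trivial in $F/F_k$. Surgery on this circle, pushed into the interior, replaces the 1-handle by a 2-handle. The map to $K(F/F_k,1)$ extends over the new manifold. Since $\pi_1(X)\to F/F_k$ is onto as well, we can treat the 3-handles in the same way from the other end.

Now $V$ has only 2-handles. Let $C$ be their attaching link. Its components bound disks in $V$, so they lie in $F_k$.
\end{proof}

It remains to make $C$ null homotopic without leaving the $C_n$-equivalence class of $L$.

\subsection{Brunnian braids and surgery}

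Let $K\cup C$ be a link in $S^3$, where $C$ is framed and surgery on $C$ yields $S^3$. Write $K_C$ for the image of $K$. Suppose that a ball $D^2\times[0,1]$ meets $K\cup C$ in vertical strands, and that $n+1$ of these, all belonging to $K$, are {\em distinguished}. Call a pure braid on all the strands {\em $n$-Brunnian} if it becomes trivial when any one distinguished strand is deleted. When we insert a braid in the ball, the strands of $C$ are framed by a constant horizontal vector.

\begin{lemma}
\label{lem.brunn}
Inserting an $n$-Brunnian braid preserves the framed isotopy class of $C$ in $S^3$, and the $C_n$-equivalence class of $K_C$.
\end{lemma}

\begin{proof}
We use the usual description of Brunnian braids; compare \cite{BMVW}. Number the distinguished strands $0,\dots,n$, and let $\Sigma$ be $D^2$ with a hole for each of the other strands. Deleting strand $0$ trivializes the braid. So after a braid isotopy, all the other strands are vertical and strand $0$ follows a loop
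$$
w\in\pi_1(\Sigma)*\la x_1,\dots,x_n\ra ,
$$
where $x_k$ is a meridian of strand $k$. This proves the first claim.

By hypothesis, $w$ dies when any one $x_k$ is set equal to $1$. Thus $w$ lies in the normal closure $G$ of the $x_k$. The group $G$ is free on the $n$ families $\{gx_kg^{-1}: g\in\pi_1(\Sigma)\}$, and $w$ dies when any one family is killed. Every nonconstant monomial in the Magnus expansion of $w\in G$ therefore involves all $n$ families. It follows that $w\in G_n$.

Pushing strand $0$ along a generator of $G$ gives a string link in $\Sigma\times[0,1]$ that is trivialized by a crossing change. By \cite[Theorem 5.4]{Ha}, the $C_1$-trivial string links in $\Sigma\times[0,1]$ form a group modulo $C_n$-equivalence, in which the commutator of a $C_a$-trivial and a $C_b$-trivial element is $C_{a+b}$-trivial. So our braid is $C_n$-trivial inside $\Sigma\times[0,1]$. This submanifold is disjoint from $C$, and survives the surgery.
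\end{proof}

We will produce such braids as follows. Join a point on some strand to $n+1$ points of $K$ by arcs that are otherwise disjoint from each other and from the link. A neighborhood of these arcs is a ball as above. By the choice of arcs, the meridians $x_0,\dots,x_n$ of its distinguished strands can be any conjugates of any meridians of $K$. Pushing the first strand along
\begin{equation}
\label{eq.push}
[x_0,[x_1,\dots,[x_{n-1},x_n]\dots]]^{\pm1}
\end{equation}
is an $n$-Brunnian braid. Recall that $F_{n+1}$ is generated by the conjugates of such commutators in the $t_i$.

\begin{proposition}
\label{prop.null}
If the Milnor invariants of $L$ of length at most $2n+2$ vanish, then $L$ is $C_n$-equivalent to a boundary link.
\end{proposition}

\begin{proof}
By Proposition \ref{prop.deep}, $L=L(C)$ with all components of $C$ in $F_{n+1}$. Take $K=\O$, and push a strand of a component $c$ of $C$ along \eqref{eq.push}. This moves nothing but $c$, and multiplies its homotopy class in $X_0$ by any chosen one of the above generators of $F_{n+1}$, or by its inverse. Finitely many such pushes give a surgery presentation $C'$. By Lemma \ref{lem.brunn}, the boundary link $L(C')$ lies in $S^3$ and is $C_n$-equivalent to $L$.
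\end{proof}

{\em End of the Proof of Theorem \ref{thm.dense}.}
Proposition \ref{prop.null} gives one direction. For the other, the Milnor invariants of a boundary link vanish, and $C_n$-equivalence preserves those of length at most $n$ \cite[Section 7]{Ha}.
\qed

\medskip
The same braids allow us to perturb the linking matrix. Let $I\subset\La$ be the augmentation ideal, and let $\star$ denote the conjugate transpose.

\begin{proposition}
\label{prop.open}
Let $C$ be a surgery presentation, and $E$ a matrix of the size of $W(C)$ with entries in $I^{n+1}$. There is a surgery presentation $C'$ such that $L(C')$ is $C_n$-equivalent to $L(C)$ and
$$
W(C')=W(C)+E+E^\star .
$$
\end{proposition}

\begin{proof}
By additivity, we may assume that $E$ has a single nonzero entry
$$
e=\pm g(t_{i_0}-1)\cdots(t_{i_n}-1)=\pm(gt_{i_0}g^{-1}-1)\cdots(gt_{i_n}g^{-1}-1)\,g,
$$
where $g\in F$. Let it be in position $(c,c')$; we allow $c=c'$.

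Form a ball at a strand of $c$ as above, with $x_k$ representing $gt_{i_k}g^{-1}$. Use one more arc, in the homotopy class given by $g$, to bring in a strand of $c'$ with meridian $m$. Push the strand of $c$ along
$$
w=[x_0,[x_1,\dots,[x_n,m]\dots]]^{\pm1}.
$$
This braid is $n$-Brunnian, so Lemma \ref{lem.brunn} applies.

The loop $w$ is null homotopic in the disk punctured only at the strands of $\O$. A null homotopy moves the pushed strand back to the vertical through braided strands, missing $\O$ and crossing only the strand of $c'$. In particular, the new link is again null homotopic in $X_0$.

A crossing with group element $h$ changes the $(c,c')$ entry by $\pm h$ and the $(c',c)$ entry by $\pm h^{-1}$. If $c=c'$, both terms are added to the diagonal entry. The signed count of the crossings is the class of $w$ in the abelianization of the normal closure of $m$. This class is $\pm(x_0-1)\cdots(x_n-1)\,m$, so with the appropriate sign the total change is $E+E^\star$.
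\end{proof}

\subsection{The criterion for a single $n$}

In this section we deduce Theorem \ref{thm.sharp} from Proposition \ref{prop.null}. We need two standard facts about links whose Milnor invariants of length at most $m$ vanish; see \cite{Co,Ha,CST3}.
\begin{itemize}
\item[(M1)] Surgery on a simple tree clasper of shape $T$ with $m+1$ leaves preserves this vanishing, and changes $\mu_m$ by $\pm\eta(T)$. Every labeled tree and both signs occur.
\item[(M2)] A componentwise band sum of two such links, lying in disjoint balls, is again such a link, and $\mu_m$ is additive.
\end{itemize}
We also need three results on Whitney towers in the 4-ball, from \cite{CST1,CST2,CST3}. A Whitney tower of order $k$ has an intersection invariant, which is a combination of labeled trees with $k+2$ leaves.
\begin{itemize}
\item[(W1)] For odd $m\geq3$, each element of $D_m$ is $\mu_m$ of a link that bounds a twisted Whitney tower of order $m-1$. Such a link bounds a framed Whitney tower of order $m-2$.
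\item[(W2)] Every value of the intersection invariant of framed towers of order $k$ is realized by a link obtained from $\O$ by simple tree claspers with $k+2$ leaves. Two links that bound such towers with equal invariants are Whitney tower concordant of order $k+1$.
\item[(W3)] Whitney tower concordance of order $m-1$ preserves the vanishing of the Milnor invariants of length at most $m$, and changes $\mu_m$ by an element of $\Dt_m$.
\end{itemize}

\begin{lemma}
\label{lem.kill}
Let $m\geq2$. If the Milnor invariants of $L$ of length at most $m$ vanish, then $L$ is $C_{m-1}$-equivalent to a link whose Milnor invariants of length at most $m+1$ vanish.
\end{lemma}

\begin{proof}
If $\mu_m(L)\in\Dt_m$, we can kill it by (M1), since $C_m$-equivalence implies $C_{m-1}$-equivalence. This settles the case of even $m$.

For odd $m$, use (W1) to realize $-\mu_m(L)$ by a link that bounds a framed tower of order $m-2$. By (W2), this link is Whitney tower concordant of order $m-1$ to a link $U$ obtained from $\O$ by tree claspers with $m$ leaves. By (W3), $\mu_m(U)$ is defined and $\mu_m(U)+\mu_m(L)\in\Dt_m$.

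Place $\O$ and these claspers in a ball disjoint from $L$. Join $\O$ to $L$ by bands that avoid the claspers and the disks bounded by $\O$. Before the clasper surgeries the band sum is $L$, and afterwards it is a band sum of $L$ and $U$. By (M2) we are now in the first case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.sharp}]
The conditions hold for boundary links, and by (M1) they are preserved by $C_n$-equivalence.

Conversely, if they hold, (M1) lets us kill $\mu_n(L)$ by a $C_n$-equivalence. Apply Lemma \ref{lem.kill} for $m=n+1,\dots,2n+1$. Each step is a $C_n$-equivalence, and the resulting link satisfies the hypothesis of Proposition \ref{prop.null}.
\end{proof}

\subsection{Changing a meridian}

Proposition \ref{prop.open} changes the Alexander polynomial only in high degrees. The next construction changes it in low degrees. It is the step that uses the fact that the link is closed and has more than one component.

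\begin{proposition}
\label{prop.norm}
Let $L$ be a boundary link, and let $f=1+(1-t_i)(1-t_j)p$, where $i\neq j$ and $p\in R$. For every $n$ there is a boundary link $L'$, $C_n$-equivalent to $L$, with $\D_{L'}=f\bar f\,\D_L$.
\end{proposition}

\begin{proof}
We may take $i=1$ and $j=2$. Choose a surgery presentation $C$ of $L$, and write its unlink as $Y\cup\O_2\cup\dots\cup\O_r$, with meridians $y,t_2,\dots,t_r$. Add a small split unknot $\O_1$ with meridian $t_1$, and put $\O=\O_1\cup\dots\cup\O_r$. The unlink $\O\cup Y$ has group $F*\la y\ra$.

{\em Step 1: the words.} Write $p=\sum_a\epsilon_aw_a$ with $\epsilon_a=\pm1$, where the $w_a$ are words in $y,t_2,\dots,t_r$, abelianized with $y\mapsto t_1$. Put
$$
g(y)=\prod_a w_a[y,t_2]^{\epsilon_a}w_a^{-1}.
$$
The Fox derivative $\pt g/\pt y$ abelianizes to $(1-t_2)p$.

Define $k_0=1$ and $k_{s+1}=g(k_s^{-1}t_1k_s)\in F$. If two elements agree modulo $F_s$, the corresponding conjugates of $t_1$ agree modulo $F_{s+1}$. By induction, $k_{s+1}\equiv k_s$ modulo $F_{s+1}$. Put
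$$
v=k_n^{-1}t_1k_n,\qquad e=k_nk_{n+1}^{-1}\in F_{n+1},\qquad u(y)=e\,g(y),\qquad
\rho(y)=t_1^{-1}\,u(y)\,y\,u(y)^{-1}.
$$
Then $u(v)=k_n$, and so $\rho(v)=1$. Moreover
$$
\frac{\pt\rho}{\pt y}=t_1^{-1}\Bigl(u+(1-uyu^{-1})\,e\,\frac{\pt g}{\pt y}\Bigr).
$$
Since $e$ and $u$ are products of commutators,
\begin{equation}
\label{eq.fox}
\frac{\pt\rho}{\pt y}\Big|_{y=v}\quad\text{abelianizes to}\quad t_1^{-1}f .
\end{equation}

{\em Step 2: the link.} Join $\O_1$ to $Y$ by a band, compatible with the orientations, whose core reads the word $g$. Since $g$ does not involve $t_1$, the band can avoid both $C$ and the disk bounded by $\O_1$. Let $K$ consist of this band sum and $\O_2,\dots,\O_r$. Retracting $\O_1$ along the band shows that $K_C=L$.

Near its foot on $\O_1$, push the band around strands of $\O$ along commutators \eqref{eq.push}, until its core reads $eg=u$. This is possible because $e\in F_{n+1}$. Each push moves the two edges of the band together, and is an $n$-Brunnian braid. The link $\O\cup Y\cup C$ does not move. Call the new band sum $K'$. By Lemma \ref{lem.brunn}, $L'=K'_C$ is $C_n$-equivalent to $L$.

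{\em Step 3: a surgery presentation.} We convert the band into surgery in the usual way; see \cite[Section 6.2]{GS}. Give $Y$ the framing $0$. Let $Z$ be a $0$-framed meridian of $Y$, stretched along the core of the band so as to clasp $\O_1$, with the sign for which it represents $\rho(y)\in F*\la y\ra$. Then
$$
L'=L(Y\cup Z\cup C).
$$
Indeed, shrink $Z$ back to a meridian of $Y$, dragging a finger of $\O_1$ along the band, and slide this finger over $Y$. This frees $\O_1$ from $Z$ and turns it into the band sum. The pair $Y\cup Z$ then cancels.

The curve $Z$ is not null homotopic in $X_0$, but a change of coordinates corrects this. Surgery on $Y$ alone turns $X_0$ into $N=X_0\#(S^1\times S^2)$, and
$$
\pi_1(N)=\pi_1(X_0\sminus Y)=F*\la y\ra .
$$
Sliding one end of the handle around the loop $v$ gives a diffeomorphism $\phi$ of $N$, fixed on the boundary, that fixes $F$ and sends $y$ to $yv$. After an isotopy, $\phi(Z\cup C)$ lies in $X_0\sminus Y$. Thus $L'=L(C')$, where
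$$
C'=Y\cup\phi(Z)\cup\phi(C).
$$
The homotopy class in $X_0$ of a curve in $X_0\sminus Y$ is found by setting $y=1$. For $\phi(Z)$ it is $\rho(v)=1$. The components of $\phi(C)$ are already trivial in $F*\la y\ra$, and $Y$ bounds a disk in $X_0$. Hence $C'$ is a surgery presentation, and $L'$ is a boundary link.

{\em Step 4: the matrix.} Equivariant linking with $Y$ is computed by intersecting with the disk that $Y$ bounds. Up to a unit and conjugation, it is given by the Fox derivative with respect to $y$, evaluated at $y=1$. It vanishes on $\phi(C)$, and for $\phi(Z)=\rho(yv)$ it is given by \eqref{eq.fox}. Therefore
$$
A(C')=\begin{pmatrix}0&\bar f_1&0\\ f_1&*&*\\ 0&*&B\end{pmatrix},
\qquad\text{where } f_1\bar f_1=f\bar f .
$$

We claim that $B=A(C)$, for suitable lifts. Given a homomorphism $\psi:\pi_1(N)\to\BZ^r$, null homotopic curves in $N$ have well-defined linking numbers in $R$, obtained by intersecting one curve with a singular disk bounded by the other. (Two disks differ by a sphere, which meets a null homotopic curve algebraically zero times in the cover.)

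For $\psi(t_k)=t_k$ and $\psi(y)=1$, the linking matrix of $\phi(C)$ is $B$, as we see by choosing disks in $X_0\sminus Y$. By naturality this is the linking matrix of $C$ for $\psi\phi_*$, which sends $y$ to $t_1$. Choosing disks in the complement of $\O\cup Y$ shows that the latter is $A(C)$.

It follows that $\det A(C')=-f\bar f\det A(C)$.
\end{proof}

\subsection{Prescribing the matrix}

We now prove Theorem \ref{thm.alex}, starting with three algebraic lemmas. Let $J\subset R$ be the augmentation ideal. Call $s\in R$ {\em symmetric} if $s=\bar s$. A symmetric element of $J$ has even constant term, so it equals $e+\bar e$ for some $e\in R$, and necessarily $e\in J$.

\begin{lemma}
\label{lem.trace}
For each $n$ there is $M\geq n+1$ such that every Hermitian matrix with entries in $J^M$ has the form $E+E^\star$, where $E$ has entries in $J^{n+1}$.
\end{lemma}

\begin{proof}
Only the diagonal entries need an argument. The ring $R$ is a finitely generated module over its Noetherian subring $S=\BZ[t_1+\bar t_1,\dots,t_r+\bar t_r]$, and $\tau(e)=e+\bar e$ is $S$-linear. Let $\fm\subset S$ be the ideal generated by the elements $t_i+\bar t_i-2=\bar t_i(t_i-1)^2$. The powers of $\fm R$ and of $J$ are cofinal. By the Artin--Rees lemma, for large $M$,
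$$
J^M\cap\tau(R)\subset\fm^{n+1}\tau(R)\subset\tau(J^{n+1}).\qedhere
$$
\end{proof}

\begin{lemma}
\label{lem.norm}
Let $\D,\D'\in1+J$ be symmetric. Suppose that for each $i$ their restrictions to the $i$th coordinate axis agree modulo $(t_i-1)^M$. Then $\D'\equiv f\bar f\,\D$ modulo $J^M$, where $f$ is a product of factors $1+(1-t_i)(1-t_j)p$ with $i\neq j$ and $p\in R$.
\end{lemma}

\begin{proof}
Let $\fa$ be the ideal generated by the products $(1-t_i)(1-t_j)$ for $i\neq j$. There is an additive decomposition, preserved by the involution,
$$
J=\fa\oplus\bigoplus_i(t_i-1)\BZ[t_i^{\pm1}],
$$
whose projection to the $i$th summand is restriction to the $i$th axis. Write $\D'-\D=e+\bar e$, and let $x$ be the component of $e$ in $\fa$. Then $\D'-\D\equiv x+\bar x$ modulo $J^M$.

From now on we work in $R/J^M$. The sets
$$
U_k=\{1+x+\bar x : x\in\fa J^k\}
$$
are multiplicative groups, with $U_M=\{1\}$. Since $\D$ is a symmetric unit, $\D'/\D\in U_0$. Multiplying out shows that $x\mapsto1+x+\bar x$ is a surjective homomorphism $\fa J^k\to U_k/U_{k+1}$ that kills $\fa J^{k+1}$.

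The group $\fa J^k$ is generated by elements $x=(1-t_i)v$, with $v\in(1-t_j)J^k$ and $i\neq j$. For such an $x$ we have $x\bar x=z+\bar z$, where $z=(1-t_i)v\bar v\in\fa J^{k+1}$. Thus
$$
(1+x)(1+\bar x)=1+(x+z)+\overline{(x+z)}
$$
lies in $U_k$ and represents the image of $x$. These norms generate each $U_k/U_{k+1}$, even without taking inverses, since $x$ may be replaced by $-x$. Hence every element of $U_0$ is a product of them.
\end{proof}

The next lemma uses the classical lifting argument for quadratic forms; see \cite{Wa}. Let $Q=q+q^\star$ be a sum of hyperbolic planes over $\BZ$, where $q$ is an integer matrix.

\begin{lemma}
\label{lem.form}
If $A$ is Hermitian and $A\equiv(1)\oplus Q$ modulo $J$, then for each $M$ there is a matrix $P$, invertible over $R$, with $PAP^\star\equiv(\D_A)\oplus Q$ modulo $J^M$.
\end{lemma}

\begin{proof}
We work over $R/J^M$. The lower block of $A$ is $Q+X+X^\star$, where $X$ has entries in $J^k$, initially with $k=1$. For $Y=-XQ^{-1}$ we have
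$$
(1+Y)(Q+X+X^\star)(1+Y)^\star=Q+X_1+X_1^\star,
$$
where $X_1=YqY^\star+Y(X+X^\star)+YXY^\star$ has entries in $J^{2k}$. After finitely many steps the lower block is $Q$, and we use it to clear the first row and column. This gives $P_0\equiv1$ modulo $J$ with $P_0AP_0^\star=(s)\oplus Q$.

The diagonal entries of $P_0$ are units, and $\diag(d,d^{-1})$ is a product of elementary matrices for any unit $d$. By Gaussian elimination, $P_0=\diag(d,1,\dots,1)P$ for some unit $d$ and some product $P$ of elementary matrices. Then $PAP^\star=(s')\oplus Q$, and determinants show that $s'=\D_A$. Finally, elementary matrices lift to $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.alex}]
The coefficient of $z^k$ in the Conway polynomial is an invariant of degree at most $k$. Hence corresponding components of $C_n$-equivalent links have the same Alexander polynomial modulo $(t-1)^n$. Letting $n$ grow shows that (a) implies (b).

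Assume (b). Fix $n$, and choose $M$ by Lemma \ref{lem.trace}. By Theorem \ref{thm.dense}, $L$ is $C_M$-equivalent to a boundary link $L'$. On the $i$th axis, $\D_{L'}$ agrees with $\D_A$ modulo $(t_i-1)^M$. Apply Lemma \ref{lem.norm}, and then Proposition \ref{prop.norm} once for each factor of $f$. We obtain a surgery presentation $C$ such that $L(C)$ is $C_n$-equivalent to $L$ and
$$
\D_{A(C)}\equiv\D_A \pmod{J^M}.
$$

Add split $\pm1$-framed unknots to $C$, and diagonal entries $\pm1$ to $A$. We can arrange that $A(C)$ and $A$ reduce modulo $J$ to odd indefinite forms of the same rank and of signature $1$. Both forms are then congruent over $\BZ$ to $(1)\oplus Q$. Applying Lemma \ref{lem.form} to both matrices gives an invertible $P$ over $R$ with
$$
PAP^\star\equiv A(C)\pmod{J^M}.
$$

By Lemma \ref{lem.trace}, $PAP^\star=A(C)+E+E^\star$, where $E$ has entries in $J^{n+1}$. Lift $E$ to a matrix with entries in $I^{n+1}$. Proposition \ref{prop.open} gives a surgery presentation $C'$ such that $L(C')$ is $C_n$-equivalent to $L$ and $A(C')=PAP^\star$. This proves (a).
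\end{proof}

\end{document}
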